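% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\def\h{\Cal H}
\def\bh{\Cal B(\Cal H)}
\def\End{\operatorname{End}}
\def\erg{\operatorname{Erg}}
\def\shift{\operatorname{Shift}}
\def\uhf{\operatorname{UHF}}
\def\ad{\operatorname{Ad}}
\topmatter
\title Shifts of $\bh$ and the Zero-One Law \endtitle
\keywords Endomorphism, shift, conjugacy, Borel structure,
invariant state \endkeywords
\subjclass 46L10, 46L55, 03E15 \endsubjclass
\abstract A short proof is given of the theorem of Bratteli,
Jorgensen and Price that the conjugacy classes of shifts of
$\bh$ of index $n$, $2\leq n\leq\infty$, are not countably
separated. The Bernoulli shift is perturbed by multiplication
operators, and the perturbations are distinguished by the
subsequences along which their powers converge weakly. This
produces a continuous family of shifts, indexed by binary
sequences, in which conjugacy is eventual equality of the
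indices. No representation theory of Cuntz or $\uhf$ algebras
is needed, and all values of $n$ are treated together.
\endabstract
\endtopmatter

\document

\head 0. Introduction\endhead
Endomorphisms of the type I$_\infty$ factor have been studied
since the work of Powers \cite{Pow2}, mostly through the
representations of the Cuntz algebras which implement them
\cite{Lac1--2}, \cite{BJP}, \cite{BJ}, \cite{FL}. One outcome of
this theory is that no countable list of Borel invariants
determines an endomorphism up to conjugacy, even if it is a
shift. Here we derive that fact from a computation with the
powers of the endomorphisms themselves. Beyond basic properties
of $\bh$, the only result we quote in the proof is Kolmogorov's
zero-one law.

\head 1. Main Results\endhead
Let $\h$ be a separable Hilbert space of infinite dimension. A
unital $^*$-endomorphism $\beta$ of $\bh$ has {\it index\/} $n$
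if the commutant $\beta(\bh)'$ is a factor of type I$_n$. It is
{\it ergodic\/} if it fixes only the scalars, and a
{\it shift\/} if $\bigcap_k\beta^k(\bh)=\Bbb C1$. A fixed point
lies in the range of every power, so the corresponding sets of
endomorphisms of index $n$ satisfy
$$
\shift_n(\bh)\subseteq\erg_n(\bh)\subseteq\End_n(\bh).
$$
The {\it conjugates\/} of $\beta$ are the endomorphisms
$\gamma\beta\gamma^{-1}$, with $\gamma$ an automorphism of $\bh$.

We give each of the three sets the weakest topology in which all
the functions $\beta\mapsto\langle\xi,\beta(A)\eta\rangle$,
$A\in\bh$, $\xi,\eta\in\h$, are continuous. As in Mackey's
treatment of the dual of a group \cite{Mac}, a set of conjugacy
classes is called Borel when its union is Borel. A Borel
structure is {\it countably separated\/} if some countable
family of Borel sets separates its points.

Powers showed that the shifts of a given index which have an
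invariant vector state form one conjugacy class
\cite{Pow2, Theorem 2.3}. The other classes are the subject of
the following theorem.

\proclaim{Theorem 1.1} \rom{(\cite{BJP, Theorem 1.1}; see also
\cite{Lac1, Theorem 4.5})} Let $2\leq n\leq\infty$. For each of
the sets $\shift_n(\bh)$, $\erg_n(\bh)$ and $\End_n(\bh)$, the
Borel space of conjugacy classes is not countably separated.
Moreover, some shift of index $n$ has no invariant vector state.
\endproclaim

The Borel structure may also be taken from the representations
of the Cuntz algebra $\Cal O_n$, or from the pure states used as
labels in \cite{BJP}. Our proof covers these choices too
(Remark 4.1). We obtain the theorem in Section 4 from a more
precise statement. Let $X=\{0,1\}^{\Bbb N}$ be the Cantor set,
where $\Bbb N=\{0,1,2,\ldots\}$.

\proclaim{Theorem 1.2} Let $2\leq n\leq\infty$. There is a
continuous map $x\mapsto\beta_x$ from $X$ into $\shift_n(\bh)$
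such that
\roster
\item"{(1)}" $\beta_x$ and $\beta_y$ are conjugate if and only
if $x_j=y_j$ for all large $j$;
\item"{(2)}" $\beta_x$ has an invariant normal state if and only
if $x_j=0$ for all large $j$.
\endroster\endproclaim

The proof of Theorem 1.1 in \cite{BJP} first identifies
conjugacy classes with classes of representations of $\Cal O_n$
modulo an action of $U(n)$. Powers' quasi-equivalence criterion
\cite{Pow1} and Kadison's transitivity theorem then give a
labeling of the shifts by a set $P/\sim$ of classes of pure
states on the subalgebra $\uhf_n$. Non-smoothness is obtained by
appealing to the reasoning in Glimm's theorem \cite{Gli}, or
alternatively to a consequence of Voiculescu's theorem, and the
case $n=\infty$ is referred to \cite{Lac2}. None of these steps
is needed here. The labeling of all shifts is a separate result,
which we neither use nor reprove.

Our examples are of a known kind. They are product shifts, as
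studied by Stacey \cite{Sta} and Laca \cite{Lac1}, and the idea
of perturbing the Bernoulli shift by an infinite tensor product
of unitaries is taken from \cite{BJP, Sections 5 and 7}.
Theorem 1.2(1) could also be extracted from the conjugacy
criteria for product shifts proved in those papers. Product
states with varying angles likewise underlie Farah's
strengthening of Glimm's theorem \cite{Far}; see \cite{KLP} for
another approach. These last two papers concern unitary
equivalence of irreducible representations rather than conjugacy
of shifts.

The simplification comes from the invariant of Definition 3.2,
which replaces the conjugacy criteria and makes no reference to
$U(n)$. Weak limits of powers were used to exclude invariant
states in \cite{BJP, Section 6}, and \cite{BJP, Remark 7.6}
suggests looking for conjugacy invariants among such limits. We
record only the subsequences along which the limits exist, and
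only for operators commuting with the range. Comparison of
sequences through their convergent subsequences also occurs in
topological dynamics; see \cite{DKPS}. The final appeal to the
zero-one law is the standard proof that eventual equality is not
smooth.

\head 2. Perturbations of the Bernoulli Shift\endhead
Fix $n\in\{2,3,\ldots,\infty\}$ and a countable set $I$ with $n$
elements. Choose a probability measure $p$ on $I$ such that all
points have positive mass and one point has mass $1/2$. Let
$\varepsilon$ be the function equal to $1$ at that point and to
$-1$ elsewhere. Put
$$
\Cal K=L^2(I,p),\qquad \h=L^2(I^{\Bbb N},p^{\Bbb N}),
$$
so that $\dim\Cal K=n$. In either space $\bold 1$ denotes the
constant function $1$. Splitting off the first $k$ coordinates
identifies $\h$ with $\Cal K^{\otimes k}\otimes\h$. The Bernoulli
shift $\alpha$ and its invariant vector state $\omega$ are
defined by
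$$
\alpha(A)=1_{\Cal K}\otimes A,\qquad
\omega(A)=\langle\bold 1,A\bold 1\rangle ,
$$
and we have $\alpha^k(A)=1_{\Cal K^{\otimes k}}\otimes A$.

The functions $\varepsilon_m(u)=\varepsilon(u_m)$ on
$I^{\Bbb N}$ are independent signs of mean zero, so they are
orthonormal in $\h$. For $t$ in the real space
$\ell^2=\ell^2(\Bbb N)$ we may therefore define a unitary
$$
U(t)=\text{multiplication by }
\exp\Bigl(i\sum_{m=0}^\infty t_m\varepsilon_m\Bigr).
$$
For bounded $\xi$ we have
$\|U(s)\xi-U(t)\xi\|\leq\|\xi\|_\infty\|s-t\|_2$, so $U$ is
strongly continuous. If $L$ denotes the left shift on sequences,
$(Lt)_m=t_{m+1}$, then
$$
U(s)U(t)=U(s+t),\qquad U(t)=e^{it_0\varepsilon}\otimes U(Lt).
\tag 2.1
$$
Hence the automorphisms $\gamma_t=\ad U(t)$ satisfy
$$
\gamma_s\gamma_t=\gamma_{s+t},\qquad
\gamma_t\alpha=\alpha\gamma_{Lt}.\tag 2.2
$$

Let $\Theta$ be the set of sequences $\theta\in[0,1]^{\Bbb N}$
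such that $\theta_0=0$ and $L\theta-\theta\in\ell^2$. For
$\theta\in\Theta$ put
$$
\beta_\theta=\alpha\gamma_{L\theta-\theta}.
$$
When $\theta\in\ell^2$, this is just
$\gamma_\theta\alpha\gamma_\theta^{-1}$. In general only the
increments of $\theta$ are square summable.

\proclaim{Lemma 2.1} Let $\theta,\theta'\in\Theta$. Then
$$
\beta_\theta^k=\alpha^k\gamma_{L^k\theta-\theta},
\qquad k=1,2,\ldots.\tag 2.3
$$
If $\theta'-\theta\in\ell^2$, then $\beta_\theta$ and
$\beta_{\theta'}$ are conjugate.\endproclaim

\demo{Proof} Put $d=L\theta-\theta$. By (2.2),
$(\alpha\gamma_d)^k=\alpha^k\gamma_{d+Ld+\cdots+L^{k-1}d}$, and
the sum telescopes to $L^k\theta-\theta$. If
$t=\theta'-\theta\in\ell^2$, then (2.2) gives
$\gamma_t\beta_\theta\gamma_t^{-1}=\alpha\gamma_{Lt+d-t}
=\beta_{\theta'}$.\qed\enddemo

\head 3. Weak Limits and Invariant States\endhead
We begin with a form of the clustering property of $\alpha$
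(compare \cite{BJP, Corollary 7.5}). Weak convergence of
operators refers to the weak operator topology.

\proclaim{Lemma 3.1} For every bounded sequence $(A_k)$ in $\bh$,
$$
\alpha^k(A_k)-\omega(A_k)1\rightarrow0\qquad\text{weakly.}
$$
\endproclaim

\demo{Proof} If $\xi,\eta\in\h$ depend only on the first $m$
coordinates, then
$\langle\xi,\alpha^k(A_k)\eta\rangle
=\omega(A_k)\langle\xi,\eta\rangle$ for all $k\geq m$. As $m$
varies these vectors are dense in $\h$, and the sequence of
operators is bounded.\qed\enddemo

\definition{Definition 3.2} For $\beta\in\End_n(\bh)$, let
$\Cal J(\beta)$ be the family of infinite sets
$J\subseteq\Bbb N$ such that the subsequence
$(\beta^k(A))_{k\in J}$ converges weakly for every
$A\in\beta(\bh)'$.\enddefinition

An automorphism $\gamma$ of $\bh$ is unitarily implemented, so it
is a homeomorphism for the weak operator topology. It carries
$\beta(\bh)'$ onto the commutant of the range of
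$\gamma\beta\gamma^{-1}$, and
$(\gamma\beta\gamma^{-1})^k(\gamma(A))=\gamma(\beta^k(A))$. Thus
$$
\Cal J(\gamma\beta\gamma^{-1})=\Cal J(\beta).\tag 3.1
$$

\proclaim{Theorem 3.3} Let $\theta\in\Theta$. Then:
\roster
\item"{(1)}" $\beta_\theta$ is a shift of index $n$.
\item"{(2)}" An infinite set $J\subseteq\Bbb N$ belongs to
$\Cal J(\beta_\theta)$ if and only if $(\theta_k)_{k\in J}$
converges.
\item"{(3)}" If $\beta_\theta$ has an invariant normal state,
then the whole sequence $\theta$ converges.
\endroster\endproclaim

\demo{Proof} By (2.3), $\beta_\theta^k$ and $\alpha^k$ have the
same range. In particular
$\beta_\theta(\bh)'=\Cal B(\Cal K)\otimes1$, so the index is
$n$. If $B$ lies in all these ranges, write $B=\alpha^k(A_k)$
with $\|A_k\|=\|B\|$. By Lemma 3.1, $B$ is a weak limit of
scalars, and hence a scalar. This proves (1).

Let $a\in\Cal B(\Cal K)$. The sequence $L^k\theta-\theta$ has
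initial entry $\theta_k$, so (2.1) and (2.3) give
$$
\beta_\theta^k(a\otimes1)=\alpha^k\bigl(
e^{i\theta_k\varepsilon}a\,e^{-i\theta_k\varepsilon}\otimes1
\bigr).\tag 3.2
$$
Put $v_k=e^{-i\theta_k\varepsilon}\bold 1\in\Cal K$. By
Lemma 3.1,
$$
\beta_\theta^k(a\otimes1)-\langle v_k,av_k\rangle1\rightarrow0
\qquad\text{weakly.}\tag 3.3
$$
If $\theta_k$ converges along $J$, then so does $v_k$ in norm,
and (3.3) shows that $J\in\Cal J(\beta_\theta)$.

Now let $q$ be the projection of $\Cal K$ onto $\Bbb C\bold 1$,
and let $Q=q\otimes1$. Since $\varepsilon=\pm1$ with equal
probability, $\langle\bold 1,v_k\rangle=\cos\theta_k$. Thus (3.3)
becomes
$$
\beta_\theta^k(Q)-(\cos^2\theta_k)1\rightarrow0
\qquad\text{weakly.}\tag 3.4
$$
If $J\in\Cal J(\beta_\theta)$, it follows that $\cos^2\theta_k$
converges along $J$. So does $\theta_k$, because $\cos^2$ is
continuous and strictly decreasing on $[0,1]$. This proves (2).

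Finally, a normal state $\rho$ is weakly continuous on bounded
sets. If $\rho$ is invariant, applying it to (3.4) gives
$\cos^2\theta_k\rightarrow\rho(Q)$, and (3) follows.\qed\enddemo

\head 4. Conjugacy Classes of Shifts\endhead
It remains to encode a binary sequence in an element of $\Theta$.

\demo{Proof of Theorem 1.2} For $x\in X$ define $\theta^x$ at the
points $0,1,2,4,8,\ldots$ by
$$
\theta^x_0=0,\qquad\theta^x_{4^j}=x_j,\qquad
\theta^x_{2\cdot4^j}=0\qquad(j\in\Bbb N),
$$
and interpolate linearly between consecutive points. The slope is
at most $1$ in modulus on $[0,1]$, and at most $2^{-m}$ on
$[2^m,2^{m+1}]$. Hence
$$
|\theta^x_{k+1}-\theta^x_k|\leq\frac2{k+1}\qquad(k\in\Bbb N).
\tag 4.1
$$
Thus $\theta^x\in\Theta$, and $\beta_x=\beta_{\theta^x}$ is a
shift of index $n$ by Theorem 3.3(1).

Each entry of $d^x=L\theta^x-\theta^x$ depends on finitely many
coordinates of $x$. By (4.1) and dominated convergence,
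$x\mapsto d^x$ is continuous from $X$ into $\ell^2$. Therefore
$\beta_x(A)=1\otimes U(d^x)AU(-d^x)$ is strongly continuous in
$x$ for each $A\in\bh$.

If $x_j=y_j$ for all large $j$, then $\theta^x-\theta^y$ has
finite support, and $\beta_x$ is conjugate to $\beta_y$ by
Lemma 2.1. Conversely, suppose that they are conjugate, and put
$$
J=\{2\cdot4^j: j\in\Bbb N\}\cup\{4^j: x_j=0\}.
$$
The sequence $\theta^x$ vanishes on $J$. By Theorem 3.3(2) and
(3.1), $\theta^y$ converges along $J$. The limit is $0$, since
$\theta^y_{2\cdot4^j}=0$ for all $j$. Hence, for all large $j$,
$x_j=0$ implies $y_j=0$. Interchanging $x$ and $y$ completes the
proof of (1).

If $x_j=1$ infinitely often, then $\theta^x$ does not converge,
and $\beta_x$ has no invariant normal state by Theorem 3.3(3).
Otherwise $\beta_x$ is conjugate to
$\beta_{(0,0,\ldots)}=\alpha$, which leaves $\omega$ invariant.
This proves (2).\qed\enddemo

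\demo{Proof of Theorem 1.1} Let $Y$ be any one of the three
spaces of conjugacy classes, and let $f(x)\in Y$ be the class of
$\beta_x$. By Theorem 1.2, $f:X\rightarrow Y$ is a Borel map, its
fibers are countable, and $f(x)$ is unchanged when finitely many
coordinates of $x$ are altered.

Suppose that Borel sets $B_1,B_2,\ldots$ separate the points of
$Y$. Let $\mu$ be the fair coin-tossing measure on $X$.
Kolmogorov's zero-one law says that a Borel subset of $X$ which
is invariant under altering finitely many coordinates has
$\mu$-measure $0$ or $1$. Replacing $B_i$ by its complement where
necessary, we may thus assume that $\mu(f^{-1}(B_i))=1$ for all
$i$. Then $f^{-1}\bigl(\bigcap_iB_i\bigr)$ has measure $1$. But
$\bigcap_iB_i$ contains at most one point, so its inverse image
is countable and has measure $0$, a contradiction.

The last assertion follows from Theorem 1.2(2) with
$x=(1,1,\ldots)$.\qed\enddemo

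\remark{Remark 4.1} The only property of the Borel structure on
$Y$ which we used is that $f$ is Borel. Let us check this for the
structures arising from the descriptions of $Y$ in \cite{BJP}.
Choose an orthonormal basis $(e_i)$ of $\Cal K$, and put
$$
S_i^x\xi=e_i\otimes U(d^x)\xi,\qquad\xi\in\h.
$$
These are isometries whose ranges are mutually orthogonal and
together span $\h$. They define a representation $\pi_x$ of
$\Cal O_n$ which implements $\beta_x$, that is,
$\beta_x(A)=\sum_iS_i^xA(S_i^x)^*$. Both $S_i^x$ and its adjoint
are strongly continuous in $x$. Hence so is $\pi_x(b)$ for every
$b\in\Cal O_n$, and the state
$$
\omega_x=\left.\langle\bold 1,\pi_x(\cdot)\bold 1\rangle
\right|_{\uhf_n}
$$
is weak$^*$ continuous in $x$. This state is a label of $\beta_x$
in the sense of \cite{BJP, Section 5}. So $f$ lifts continuously
to the space of representations, and also to the space $P$ of
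labels. Theorem 1.1 therefore holds for the quotient Borel
structures obtained from these spaces as well; in particular
$P/\sim$ is not countably separated.\endremark

\Refs\widestnumber\key{DKPS}

\ref\key BJ \by O. Bratteli and P.E.T. Jorgensen
\paper Endomorphisms of $\bh$, II. Finitely correlated states on
$\Cal O_n$ \jour J. Funct. Anal. \vol 145 \yr 1997
\pages 323--373\endref

\ref\key BJP \by O. Bratteli, P.E.T. Jorgensen, and G.L. Price
\paper Endomorphisms of $\bh$ \jour Proc. Sympos. Pure Math.
\vol 59 \yr 1996 \pages 93--138
\finalinfo Numbering as in arXiv:funct-an/9408001\endref

\ref\key DKPS \by K. Deka, D. Kwietniak, B. Peng, and M. Sabok
\paper Bowen's Problem 32 and the conjugacy problem for systems
with specification \paperinfo arXiv:2501.02723\endref

\ref\key Far \by I. Farah
\paper A dichotomy for the Mackey Borel structure
\paperinfo arXiv:0908.1943\endref

\ref\key FL \by N.J. Fowler and M. Laca
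\paper Endomorphisms of $\bh$, extensions of pure states, and a
class of representations of $\Cal O_n$ \jour J. Operator Theory
\vol 44 \yr 2000 \pages 113--138\endref

\ref\key Gli \by J. Glimm \paper Type I $C^*$-algebras
\jour Ann. of Math. \vol 73 \yr 1961 \pages 572--612\endref

\ref\key KLP \by D. Kerr, H. Li, and M. Pichot
\paper Turbulence, representations, and trace-preserving actions
\paperinfo arXiv:0808.1907\endref

\ref\key Lac1 \by M. Laca
\paper Endomorphisms of $\bh$ and Cuntz algebras
\jour J. Operator Theory \vol 30 \yr 1993 \pages 85--108\endref

\ref\key Lac2 \by M. Laca
\paper Gauge invariant states of $\Cal O_\infty$
\jour J. Operator Theory \vol 30 \yr 1993 \pages 381--396\endref

\ref\key Mac \by G.W. Mackey
\paper Borel structure in groups and their duals
\jour Trans. Amer. Math. Soc. \vol 85 \yr 1957
\pages 134--165\endref

\ref\key Pow1 \by R.T. Powers
\paper Representations of uniformly hyperfinite algebras and
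their associated von Neumann rings \jour Ann. of Math. \vol 86
\yr 1967 \pages 138--171\endref

\ref\key Pow2 \by R.T. Powers
\paper An index theory for semigroups of $^*$-endomorphisms of
$\bh$ and type II$_1$ factors \jour Canad. J. Math. \vol 40
\yr 1988 \pages 86--114\endref

\ref\key Sta \by P.J. Stacey \paper Product shifts on $B(H)$
\jour Proc. Amer. Math. Soc. \vol 113 \yr 1991
\pages 955--963\endref

\endRefs
\enddocument
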